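\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\red}{\leq_{\mathrm{tt}}}
\DeclareMathOperator{\tr}{tr}

\title{Reducing $\{0^n1^n\}$ to Unambiguous Context-Free Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jan\v{c}ar and \v{S}\'{\i}ma proved that $L_\#=\{0^n1^n\mid n\geq1\}$ reduces to
every non-regular deterministic context-free language, by a truth-table
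reduction computed by a Mealy machine. This is known to fail for general
context-free languages. We study the unambiguous ones. We prove that $L_\#$
reduces to an unambiguous context-free language exactly when the syntactic
monoid of that language has an element of infinite order, and that two queries
then suffice.

Using this criterion we extend their result to all non-regular languages given
by unambiguous linear grammars or by unambiguous one-counter automata, and to
two further families. Each extension fails if a word may have two parses. It
follows that regularity is decidable for unambiguous linear grammars and for
unambiguous one-counter automata. The extension to all unambiguous grammars
becomes equivalent to a problem of Burnside type, which we leave open.
\end{abstract}

\section{Introduction}

Jan\v{c}ar and \v{S}\'{\i}ma~\cite{JS} call a language \emph{$\mathcal C$-simple}
if it reduces to all languages of a class $\mathcal C$. Such a language
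transfers lower bounds: a machine model that can carry out the reductions, and
that fails on the simple language, fails on the whole class. They use
truth-table reductions computed by Mealy machines, and they prove that
$L_\#=\{0^n1^n\mid n\geq1\}$ is simple for the non-regular deterministic
context-free languages. Behind this is a statement about words. Each such
language has a pattern $vx^mwy^n$ on which two membership queries tell whether
$m=n$. They ask whether determinism can be dropped, or at least weakened to
unambiguity.

The first half of the question has been answered. Barloy, Cadilhac and
Ockerlund~\cite{BCO} present an argument, due to Zetzsche, that no non-regular
context-free language reduces to all the others. It rests on the
$\Sigma_2$-completeness of the regularity problem for context-free grammars. It
therefore does not apply to unambiguous grammars, for which regularity is
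semi-decidable. We know of no earlier positive result for a natural family of
nondeterministic languages.

Our first result, Theorem~\ref{criterion}, determines the unambiguous
context-free languages $L$ to which $L_\#$ reduces. They are those whose
syntactic monoid has an element of infinite order. The same languages are
characterized by a counting condition on the quotients of $L$, and by a pattern
$vx^mwy^n$ with two queries.

Our second result, Theorem~\ref{classes}, shows that non-regularity alone
guarantees these conditions in four new cases. Two of them are the classical
subfamilies of the context-free languages: $L$ may be given by an unambiguous
linear grammar, or by an unambiguous one-counter automaton. The other two put no
restriction on the shape of the unambiguous grammar: $L$ may differ from a
regular language on a set of subexponential growth, or it may have a growth
series that is not rational. Explicit examples show that all four cases fail
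when two parses are allowed. For linear grammars and for one-counter automata we
thus obtain the exact degree of ambiguity up to which $L_\#$ is simple.

We do not settle the case of an arbitrary unambiguous grammar. By
Theorem~\ref{criterion}, what remains is exactly the question whether an
unambiguous context-free language with a torsion syntactic monoid must be
regular. A positive answer would make regularity decidable for unambiguous
grammars, which as far as we know is open; see~\cite{Cle}. We obtain this
decidability in the linear and one-counter cases. Earlier regularity tests cover
deterministic pushdown automata~\cite{Ste} and hairpin completions, which are
special unambiguous linear languages~\cite{DKM}. Regularity criteria based on
iterative pairs are studied in~\cite{ER}, and the Burnside problem for languages
in~\cite{RR}.

The proof in~\cite{JS} pumps the unique computation of a deterministic
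automaton. Pumping a parse tree gives no information about rejected words, so we
use unambiguity only for counting. We keep one part of a word as a
noncommutative monomial and record only the length of the other part. The
grammar then yields a linear recurrence whose coefficients are noncommutative
power series. Our key lemma says that if the solution of such a recurrence is
finite-dimensional along every periodic family of words, then it is
finite-dimensional.

Several ingredients are classical. We minimize a linear representation as in
Sch\"utzenberger's theory of rational series~\cite{BR}, using an argument in the
style of Cohn's inverse weak algorithm~\cite{Cohn}. Traces play the role they
have in the Burnside problem for matrices. Division rings were used for
multitape automata by Harju and Karhum\"aki~\cite{HK}. The use of Shirshov's
theorem to prove regularity follows Restivo and Reutenauer~\cite{RR}. Our
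ambiguous examples are variants of Goldstine's language and of the complements
of prefix sets studied in~\cite{AFG}.

Section~\ref{results} states the two theorems, derives their consequences, and
gives the examples. Section~\ref{proofs} contains the proofs of the theorems,
and Section~\ref{concl} discusses what is left open.

\section{Unambiguous Languages Under Truth-Table Mealy Reduction}
\label{results}

A grammar or automaton is \emph{$k$-ambiguous} if every word has at most $k$
parse trees or accepting runs, and \emph{unambiguous} if $k=1$. A context-free
language is unambiguous if it has an unambiguous grammar. A grammar is
\emph{linear} if every right-hand side contains at most one nonterminal.

A \emph{one-counter automaton} is a nondeterministic finite automaton with a
counter ranging over $\N=\{0,1,\dots\}$, initially zero. Each transition reads
one letter and changes the counter by at most one; there are no $\eps$-moves.
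Transitions and acceptance may depend on whether the counter is zero. An
unambiguous one-counter automaton accepts an unambiguous context-free language.

We recall the reduction from~\cite{JS}. A \emph{Mealy machine with an oracle} is
a deterministic finite transducer, possibly partial, that outputs a word on each
transition. Each state carries a list of words $s_1,\dots,s_r$ and a Boolean
function of $r$ arguments. Suppose that an input leads to this state and
produces the output $o$. The input is accepted with the oracle $L$ if the
function is true on the answers to the queries $os_1\in L,\dots,os_r\in L$. We
write $K\red L$ if some such machine accepts $K$ with the oracle $L$.

Let $L\subseteq\Delta^*$. We write $\overline L$ for its complement,
$u\bs L=\{w\mid uw\in L\}$ for its left quotients, and $u^R$ for the reversal of
a word $u$. Words $x,x'$ are \emph{syntactically congruent} if
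$uxv\in L\Leftrightarrow ux'v\in L$ for all $u,v$; the classes form the
syntactic monoid. A word has \emph{infinite order} if its powers are pairwise
non-congruent. The monoid is \emph{torsion} if there is no such word. For
$E\subseteq\Delta^*$ and $u,v\in\Delta^*$ we define the \emph{census sequence}
\[
c^E_{u,v}(n)=\bigl|\{w\in E\cap\Delta^n\mid uwv\in L\}\bigr|\qquad(n\in\N).
\]
The \emph{growth series} of $L$ is $\sum_n|L\cap\Delta^n|\,t^n$. We say that $L$
has \emph{subexponential growth} if this series converges for $|t|<1$.

\begin{theorem}\label{criterion}
For an unambiguous context-free language $L\subseteq\Delta^*$ the following are
equivalent.
\begin{enumerate}
\item There are $v,x,w,y,z_1,z_2\in\Delta^+$ and $L'\in\{L,\overline L\}$ such
that for all $m,n\in\N$,
\begin{equation}\label{pattern}
\bigl(vx^mwy^nz_1\notin L'\ \text{ and }\ vx^mwy^nz_2\in L'\bigr)
\iff m=n .
\end{equation}
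\item $L_\#\red L$.
\item The syntactic monoid of $L$ is not torsion.
\item For some regular language $E$, the set
$\{c^E_{u,v}\mid u,v\in\Delta^*\}$ is infinite.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{classes}
Let $L$ be a non-regular unambiguous context-free language. The conditions of
Theorem~\ref{criterion} hold in each of the following cases:
\begin{enumerate}
\item[(a)] $L$ is deterministic;
\item[(b)] $L$ is generated by an unambiguous linear grammar;
\item[(c)] $L$ is accepted by an unambiguous one-counter automaton;
\item[(d)] the symmetric difference of $L$ and some regular language has
subexponential growth;
\item[(e)] the growth series of $L$ is not a rational function.
\end{enumerate}
\end{theorem}

Case (a) is the theorem of~\cite{JS}, which we do not reprove. It even gives
(\ref{pattern}) with $z_2=yz_1$. This special form does not survive beyond
determinism, as the following unambiguous linear language shows:
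\[
L=\{0^i1^j\mid i\geq1,\text{ and }i\leq j\leq2i\text{ or }3i\leq j\leq4i\}.
\]
Here (\ref{pattern}) with $z_2=yz_1$ forces $x\in0^+$ and $y\in1^+$. For large
$m$, the word $vx^mwy^nz_1$ then enters $L$ twice and leaves it twice as $n$
grows. So the left side of (\ref{pattern}) holds for two values of $n$.

\begin{corollary}\label{cor}
The language $L_\#$ is simple for the non-regular languages of unambiguous linear
grammars, and for those of unambiguous one-counter automata. Given such a grammar
or automaton, it is decidable whether its language is regular.
\end{corollary}

\begin{proof}
The first statement is part of Theorem~\ref{classes}. For the second we run two
searches in parallel. One enumerates finite automata and compares their
languages with $L$. Equality of a regular language and the language of an
unambiguous grammar is decidable~\cite{SS,Cle}. The other enumerates tuples of
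words and tests (\ref{pattern}). This is a Presburger sentence, because the sets
$\{(m,n)\mid vx^mwy^nz_i\in L\}$ are effectively semilinear by Parikh's theorem.
Condition (\ref{pattern}) implies non-regularity, so by Theorem~\ref{classes}
exactly one search succeeds.
\end{proof}

The next lemma holds for arbitrary languages.

\begin{lemma}\label{necessary}
If $L_\#\red L$, then there are words $v,x$ such that
$\{vx^m\bs L\mid m\in\N\}$ is infinite.
\end{lemma}

\begin{proof}
The machine reads every word $0^m$ completely, since it accepts $0^m1^m$ for
$m\geq1$. Its states on these words are ultimately periodic, so its outputs lie
in finitely many sets of the form $vx^*$. The quotient $0^m\bs L_\#$ is
determined by the state together with the quotient of $L$ by the output. There
are infinitely many quotients $0^m\bs L_\#$.
\end{proof}

We can now show that unambiguity cannot be relaxed in either theorem.

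\begin{proposition}\label{sharp}
There are non-regular languages $L_1$ and $L_2$, to neither of which $L_\#$
reduces, with the following properties.
\begin{enumerate}
\item $L_1$ is accepted by a $2$-ambiguous one-counter automaton. Its syntactic
monoid is not torsion, its complement has subexponential growth, and its growth
series is not rational.
\item $L_2$ is generated by a $2$-ambiguous linear grammar.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi=b\,ab\,a^2b\,a^3b\cdots$ and $F=\{a,b\}^*c\{a,b\}^*$. Put
\[
S_1=\{b\,ab\cdots a^kb\mid k\geq0\},\qquad
S_2=\{ucu^R\mid u\text{ is a prefix of }\xi\},
\]
and let $L_1=\{a,b\}^*\smallsetminus S_1$ and $L_2=F\smallsetminus S_2$. The word
$\xi$ is not ultimately periodic. Hence for $x\neq\eps$ and large $m$, the word
$vx^m$ is not a prefix of any word in $S_1$ or $S_2$. It follows that the
infinite sets $S_i$ are not regular, and that every set
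$\{vx^m\bs L_i\mid m\in\N\}$ is finite. Now Lemma~\ref{necessary} applies.

\emph{1.} A word $a^{n_0}b\cdots a^{n_k}b$ is in $S_1$ if and only if $n_0=0$ and
$n_{i+1}=n_i+1$ for all $i<k$. One deterministic one-counter automaton checks
the format, $n_0=0$, and the equations with even $i$. Another checks those with
odd $i$. The union of their complements is a $2$-ambiguous automaton for $L_1$.
The letter $a$ has infinite order, as witnessed by the contexts
$(b\,ab\cdots a^{k-1}b,\ b)$. The growth series of $S_1$ is
$\sum_k t^{(k+1)(k+2)/2}$, which gives the last two properties.

\emph{2.} Let $\varphi(a)=a$ and $\varphi(b)=ab$. We have $\xi=b\varphi(\xi)$ and
$|b\varphi(u)|>|u|$. So $u$ is a prefix of $\xi$ if and only if it is a prefix
of $b\varphi(u)$. Therefore $L_2$ consists of the words $ucv^R\in F$ such that
either $u\neq v$, or $u$ and $b\varphi(v)$ differ at a position present in both.
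Each of these two conditions has an unambiguous linear grammar, which works
inwards up to the first discrepancy. For the second condition the rules are
\[
T\to aF\mid bA,\qquad A\to aAa\mid abAb\mid bFa\mid bFb\mid aaFb,
\]
together with an unambiguous linear grammar for $F$.
\end{proof}

\section{Proof of the Main Results (Theorems \ref{criterion} and \ref{classes})}
\label{proofs}

Both theorems rest on one lemma about power series. We state it, derive the
theorems, and then prove it.

Let $\cR=\Q\langle\!\langle\Sigma\rangle\!\rangle$ be the ring of formal series
in noncommuting letters from a finite alphabet $\Sigma$. We write $f(u)$ for the
coefficient of the word $u$ in $f$, and $\underline L$ for the characteristic
series of $L$. A series or matrix is \emph{proper} if its constant term is zero.
A square matrix over $\cR$ is invertible if its constant term is invertible.
Quotients are defined by $(u\bs f)(w)=f(uw)$ and $(f/u)(w)=f(wu)$. For a letter
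$a$ they satisfy
\begin{equation}\label{leibniz}
a\bs(fg)=(a\bs f)\,g+f(\eps)\,(a\bs g),\qquad
(fg)/a=f\,(g/a)+(f/a)\,g(\eps).
\end{equation}
Spans and dimensions are taken over $\Q$. We often use the following fact.
\begin{itemize}
\item[$(*)$] A set of $\Q$-valued functions is finite if it has a
finite-dimensional span and takes finitely many values at each argument.
\end{itemize}
Indeed, the members of the span are determined by their values at finitely many
arguments. In particular, $L$ is regular if the series $u\bs\underline L$ have a
finite-dimensional span.

A sequence $(g_n)_{n\in\N}$ in $\cR$ is \emph{tame} if for all $u,x,v\in\Sigma^*$
the matrix $\bigl(g_n(ux^mv)\bigr)_{n,m\in\N}$ has finite rank. For a finite
alphabet $\Theta$, a family $(g_\theta)_{\theta\in\Theta^*}$ is \emph{tame} if
the sequence $(g_{\theta_1\theta^n\theta_2})_{n\in\N}$ is tame for all
$\theta_1,\theta,\theta_2\in\Theta^*$.

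\begin{lemma}\label{key}
Let $\mu:\Theta^*\to\cR^{r\times r}$ be a monoid morphism, and let
$\alpha\in\cR^{1\times r}$ and $\beta\in\cR^{r\times1}$. If the family
$h_\theta=\alpha\mu(\theta)\beta$ is tame, then its span is finite-dimensional.
\end{lemma}

\paragraph*{Proof of Theorem~\ref{criterion}}
The first claim is the only step of this proof that uses unambiguity.

\begin{claim}\label{census}
Let $L$ be unambiguous and $E$ regular. Suppose that for all
$s,y,s',z\in\Delta^*$ the sets
\[
\{c^E_{sy^ns',\,z}\mid n\in\N\}\quad\text{and}\quad
\{c^E_{z,\,sy^ns'}\mid n\in\N\}
\]
are finite. Then $\{c^E_{u,v}\mid u,v\in\Delta^*\}$ is finite.
\end{claim}

\begin{proof}
\emph{Moving both contexts to one side.} Let $\diamond$ and $\$$ be new letters,
and put $\Sigma=\Delta\cup\{\diamond\}$. The language
$L^\circ=\{v\diamond u\mid uv\in L\}$ is unambiguous. We check this on the usual
construction for cyclic shifts~\cite{Mas}. Take an unambiguous grammar in
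Chomsky normal form for $L\smallsetminus\{\eps\}$, with start symbol $S$. Add a
copy $\hat A$ of each nonterminal $A$, a new start symbol $S^\circ$, and the
rules
\[
\hat S\to\diamond,\qquad
\hat B\to C\hat A,\ \ \hat C\to\hat AB\quad\text{for each }A\to BC,\qquad
S^\circ\to\hat Aa\quad\text{for each }A\to a .
\]
For $u\neq\eps$, the parse trees of $v\diamond u$ correspond bijectively to those
of $uv$, by re-rooting at the last letter of $u$. The remaining words of
$L^\circ$ form the unambiguous language $L\diamond$, which is disjoint from the
rest.

Inverse morphisms and intersections with regular languages preserve
unambiguity~\cite{GU}. Hence
\[
K=\{v\diamond u\,\$\,w\mid w\in E,\ uwv\in L\}
\]
is unambiguous. For $\omega\in\Sigma^*$ let
$C_\omega(t)=\sum_{\omega\$w\in K}t^{|w|}$. Then $C_{v\diamond u}$ is the
generating series of $c^E_{u,v}$. Also $C_\omega=0$ unless $\diamond$ occurs in
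$\omega$ exactly once. So our assumption says that
\begin{equation}\label{periodic}
\{C_{sy^ms'}\mid m\in\N\}\text{ is finite for all }s,y,s'\in\Sigma^* .
\end{equation}

\emph{A linear system.} We may assume $K\neq\emptyset$. Fix an unambiguous
grammar for $K$ in Chomsky normal form, without useless nonterminals. Let $L_A$
be the language of a nonterminal $A$. Either all words of $L_A$ contain $\$$, in
which case we call $A$ \emph{central}, or none does. For central $A$ put
\[
H_A=\sum_{\omega\$w\in L_A}\omega\,t^{|w|},
\]
where $t$ commutes with the letters. For the start symbol we have
$H_S(\omega)=C_\omega$. By unambiguity, $H_A$ is the sum of the following
contributions.
\begin{itemize}
\item A rule $A\to BC$ with $C$ central contributes $\underline{L_B}\,H_C$.
\item A rule $A\to BC$ with $B$ central contributes $\gamma_C(t)H_B$, where
$\gamma_C$ is the growth series of $L_C$.
\item A rule $A\to\$$ contributes $1$.
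\end{itemize}
So the column $\mathbf H$ of all $H_A$ satisfies
$\mathbf H=(X+\Gamma)\mathbf H+\mathbf b$. Here $X$ is a proper matrix over
$\cR$, $\Gamma$ is a matrix over $t\,\Q[[t]]$, and $\mathbf b$ is constant.

By the Chomsky--Sch\"utzenberger theorem~\cite{SS}, the series $\gamma_C$ are
algebraic. They generate a finite extension $\mathbb F$ of $\Q(t)$. With
$G=(1-\Gamma)^{-1}$ we have $\mathbf H=GX\mathbf H+G\mathbf b$. By induction on
$|\omega|$, all entries of $\mathbf H(\omega)$ lie in $\mathbb F$. Write these
entries in a fixed basis of $\mathbb F$ over $\Q(t)$. This gives a larger system
\[
\tilde{\mathbf H}=\tilde G\tilde X\tilde{\mathbf H}+\tilde{\mathbf b},
\]
where $\tilde G$ and $\tilde{\mathbf b}$ have entries in $\Q(t)$, and $\tilde X$
is a proper matrix over $\cR$.

\emph{A recurrence over $\cR$.} Choose $t_0\in\Q$ that is not a pole of
$\tilde G$ or $\tilde{\mathbf b}$. By the same induction, it is not a pole of any
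$\tilde{\mathbf H}(\omega)$. We can therefore expand
$\tilde{\mathbf H}=\sum_n\mathbf h_n(t-t_0)^n$, where the $\mathbf h_n$ are
columns over $\cR$. Multiply the system by a common denominator $\delta(t)$ with
$\delta(t_0)\neq0$, and compare coefficients. For some $e$ we obtain
\[
M_0\mathbf h_n+M_1\mathbf h_{n-1}+\dots+M_e\mathbf h_{n-e}=0\qquad(n>e),
\]
with matrices $M_j$ over $\cR$. The matrix
$M_0=\delta(t_0)(1-\tilde G(t_0)\tilde X)$ is invertible, as $\tilde X$ is
proper. Using a companion matrix, we can write each coordinate of $\mathbf h_n$
in the form $h_n=\alpha M^n\beta$ over $\cR$.

Consider a coordinate that belongs to the start symbol. The sequence
$(h_n(\omega))_n$ is the Taylor expansion of one coordinate of $C_\omega$. By
(\ref{periodic}), every matrix $(h_n(sy^ms'))_{n,m}$ has finitely many distinct
columns. So the hypothesis of Lemma~\ref{key} holds with a one-letter alphabet
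$\Theta$. We conclude that the whole matrix $(h_n(\omega))_{n,\omega}$ has finite
rank. This holds for each coordinate of the start symbol, so the series
$C_\omega$ have a finite-dimensional span. Their $n$-th coefficients are integers
between $0$ and $|\Delta|^n$, and $(*)$ finishes the proof.
\end{proof}

The \emph{rows} of a set $S\subseteq\N^2$ are the sets $\{j\mid(i,j)\in S\}$ for
$i\in\N$. Columns are defined symmetrically. There are finitely many distinct
rows if and only if there are finitely many distinct columns.

\begin{claim}\label{grid}
Let $S\subseteq\N^2$ be semilinear, with infinitely many distinct rows. There are
$S'\in\{S,\N^2\smallsetminus S\}$ and integers $i_0\geq2$ and $j_0,p,q,P\geq1$
such that for all $m,n\in\N$,
\[
\bigl((i_0+pm,\ j_0+qn)\notin S'\text{ and }(i_0+pm,\ j_0+qn+P)\in S'\bigr)
\iff m=n .
\]
\end{claim}

\begin{proof}
The semilinear sets are exactly the Presburger-definable sets~\cite{GS}. By
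quantifier elimination, $S$ is a Boolean combination of congruences and of
inequalities $ei+fj\geq g$. Let $P$ be a common multiple of the moduli. For each
choice of $S'$ consider the semilinear set
\[
D=\{(i,j)\mid(i,j)\notin S',\ (i,j+P)\in S'\}.
\]
If $(i,j)\in D$, then some inequality changes its truth value between $(i,j)$ and
$(i,j+P)$. For this inequality we have $f\neq0$ and $|ei+fj-g|\leq|f|P$. Hence
$D$ is covered by finitely many distinct lines $e_ki+f_kj=g_k$, with integer
coefficients and $f_k\neq0$.

If $j$ were bounded on both sets $D$, then all rows would have period $P$ beyond
a common threshold, and there would be finitely many rows. So we can choose $S'$
such that $D$ contains a ray $(i_0,j_0)+\N(p,q)$ with $q>0$. The ray lies on one
of the lines, say line $0$, and hence $p>0$. Move $(i_0,j_0)$ along the ray until
$i_0\geq2$, $j_0\geq1$, and the integers $d_k=e_ki_0+f_kj_0-g_k$ are non-zero for
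all $k\neq0$. Then multiply $(p,q)$ by a positive integer $N$ that exceeds all
$|d_k|$.

At a point $(i_0+pm,j_0+qn)$, the value $e_ki+f_kj-g_k$ is congruent to $d_k$
modulo $N$. So this point lies on no line $k\neq0$. It lies on line $0$ exactly
when $m=n$, and in that case it belongs to the ray and hence to $D$.
\end{proof}

We can now prove the equivalences.

$1\Rightarrow2$. The machine rejects inputs outside $0^+1^+$. It translates
$0^m1^n$ to $vx^mwy^n$, and queries the suffixes $z_1$ and $z_2$.

$2\Rightarrow3$. The word $x$ from Lemma~\ref{necessary} has infinite order.

$3\Rightarrow4$. Let $x$ have infinite order. Then the sets
$\{m\mid ux^mv\in L\}$ are infinitely many as $u$ and $v$ vary. For $E=x^*$, such
a set and the sequence $c^E_{u,v}$ determine each other.

$4\Rightarrow3$. If the syntactic monoid is torsion, then the assumption of
Claim~\ref{census} holds for every regular $E$.

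$3\Rightarrow1$. Take $E=x^*$ as above. By Claim~\ref{census}, infinitely many
sets $\{m\mid ux^mv\in L\}$ already occur when one of $u,v$ is fixed and the
other ranges over some $sy^*s'$. In both cases, after renaming, there are words
$v,x,w,y,z$ such that
\[
S=\{(i,j)\mid vx^iwy^jz\in L\}
\]
has infinitely many distinct rows. In particular $x,y\neq\eps$. The language
$\{0^i1^j\mid(i,j)\in S\}$ is context-free, so $S$ is semilinear by Parikh's
theorem. By Claim~\ref{grid}, condition (\ref{pattern}) holds for the six words
\[
vx^{i_0-1},\quad x^p,\quad xw,\quad y^q,\quad y^{j_0}z,\quad y^{j_0+P}z .
\]
This proves Theorem~\ref{criterion}.\qed

\paragraph*{Proof of Theorem~\ref{classes}}
Assume that $L$ is unambiguous and that the conditions of
Theorem~\ref{criterion} fail. Thus the syntactic monoid is torsion, and each
regular $E$ gives finitely many census sequences. The next three claims exclude
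cases (b) to (e).

\begin{claim}\label{linear}
If $L$ has an unambiguous linear grammar, then $L$ is regular.
\end{claim}

\begin{proof}
Take $\Sigma=\Delta$, and let $\cK\subseteq\cR$ be the ring of rational series.
We use three standard facts~\cite{BR}. The ring $\cK$ is closed under quotients.
A matrix over $\cK$ with an invertible constant term is invertible over $\cK$.
The left quotients of a rational series have a finite-dimensional span.

The usual transformations give an unambiguous grammar for
$L\smallsetminus\{\eps\}$ with no useless nonterminals and with rules of the
forms $A\to aB$, $A\to Ba$, $A\to a$. Let $\mathbf A$ be the row of the
characteristic series of its nonterminals. These series are proper, and
\[
\mathbf A=\sum_{a\in\Delta}a\,(\mathbf AC_a+\mathbf c_a)+\mathbf AV,
\]
where $C_a$ and $\mathbf c_a$ are constant and $V$ is a proper polynomial matrix.
Hence $a\bs\mathbf A=(\mathbf AC_a+\mathbf c_a)(1-V)^{-1}$. Let $\cP$ be the
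right $\cK$-module generated by $1$ and the entries of $\mathbf A$. It contains
$\underline L$, and by (\ref{leibniz}) it is closed under left quotients.

Choose a shortest row $\mathbf B=(B_1,\dots,B_r)$ of entries of $\mathbf A$ such
that $\cP=\cK+\sum_iB_i\cK$. We show that $\mathbf B\kappa\in\cK$, for a column
$\kappa$ over $\cK$, implies $\kappa=0$. Otherwise take a shortest word $w$ with
$\kappa(w)\neq0$. By (\ref{leibniz}) we have
$\mathbf B(\kappa/w)=(\mathbf B\kappa)/w\in\cK$. Some entry of $\kappa/w$ has a
non-zero constant term, so it is invertible in $\cK$. The corresponding $B_i$
could then be omitted, a contradiction.

Thus each element of $\cP$ is congruent modulo $\cK$ to $\mathbf B\kappa$ for a
unique $\kappa$. Write $\underline L\equiv\mathbf B\beta$ and
$a\bs\mathbf B\equiv\mathbf B\mu(a)$, and extend $\mu$ to a morphism on
$\Delta^*$. Since $\mathbf B$ is proper, (\ref{leibniz}) gives
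\[
u\bs\underline L\equiv\mathbf B\,\mu(u^R)\,\beta\pmod\cK .
\]
By uniqueness, $\mu(u^R)\beta$ depends only on the quotient $u\bs L$. The
syntactic monoid is torsion, so each sequence $\mu(\theta_1\theta^n\theta_2)\beta$
takes finitely many values. Hence every coordinate of $\mu(\theta)\beta$ is a
tame family. By Lemma~\ref{key}, the series $u\bs\underline L$ span a
finite-dimensional space modulo $\cK$.

So there is an $n$ with the following property. For each word $u$ of length $n$,
the series $u\bs\underline L$ is a linear combination of quotients by shorter
words, plus some $g_u\in\cK$. Consider the span of the series $u\bs\underline L$
with $|u|<n$ and of all left quotients of the finitely many $g_u$. It is
finite-dimensional and closed under left quotients. By $(*)$, $L$ is regular.
\end{proof}

\begin{claim}\label{counter}
If $L$ has an unambiguous one-counter automaton, then $L$ is regular.
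\end{claim}

\begin{proof}
Let $Q$ be the set of states. For a letter $a$, let $\mu(a)$ be its transition
matrix, indexed by the configurations $Q\times\N$. Let $\alpha$ and $\beta$ be the
characteristic vectors of the initial and accepting configurations. The vector
$\alpha$ has finite support, and unambiguity gives
$\underline L(u)=\alpha\mu(u)\beta$.

Let $\cA$ be the algebra spanned by the matrices $\mu(u)$. For $P\in\cA$, the
entry at $((p,i),(q,i+d))$ vanishes for all $i$ when $|d|$ is large. It is also
independent of $i$ when $i$ is large; denote this eventual value by $P_{p,q,d}$.
The map
\[
P\mapsto\Bigl(\sum_dP_{p,q,d}\,\zeta^d\Bigr)_{p,q\in Q}
\]
is a homomorphism into the $Q\times Q$ matrices over $\Q[\zeta,\zeta^{-1}]$. Its
kernel $\cI$ consists of the matrices in $\cA$ with finitely many non-zero
entries. In particular $\cA/\cI$ satisfies a polynomial identity.

Let $\cZ$ be the ideal of all $P\in\cA$ with $\alpha\mu(u)P\mu(v)\beta=0$ for all
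$u,v$. Syntactically congruent words have the same image in $\cA/\cZ$, so every
word has an algebraic image. Shirshov's theorem~\cite{DF} says that a finitely
generated algebra with a polynomial identity is finite-dimensional if all
products of its generators are algebraic. Hence $\cA/(\cI+\cZ)$ is
finite-dimensional.

So there is an $n$ such that, modulo $\cZ$, each $\mu(u)$ with $|u|=n$ is a linear
combination of images of shorter words, plus some $I_u\in\cI$. The finitely many
matrices $I_u$ generate a finite-dimensional unital algebra $\mathcal E$. By
induction on $|w|$, each $\mu(w)$ lies, modulo $\cZ$, in the span of the products
$P\mu(u)$ with $P\in\mathcal E$ and $|u|<n$. Thus $\cA/\cZ$ is
finite-dimensional. The series $u\bs\underline L$ depends linearly on the class
of $\mu(u)$ in $\cA/\cZ$, and $(*)$ applies.
\end{proof}

\begin{claim}\label{sparse}
The growth series of $L$ is rational. If the symmetric difference $S$ of $L$ and
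a regular language has subexponential growth, then $L$ is regular.
\end{claim}

\begin{proof}
We begin with an observation about any language that has finitely many census
sequences $c_{u,v}$ for $E=\Delta^*$. Since
$c_{u,v}(n+1)=\sum_ac_{ua,v}(n)$, their span is finite-dimensional and invariant
under the shift. Hence they all satisfy one common linear recurrence. Applied to
$L$, this proves the first statement.

The syntactic monoid of $S$ is torsion. Moreover, $S$ has finitely many census
sequences for $E=\Delta^*$. Indeed, each is determined by one of the finitely
many two-sided quotients $E'$ of the regular language, together with a census
sequence of $L$ for $E'$ and one for $\overline{E'}$. We show that every language
$S$ with these two properties and subexponential growth is regular. All three
properties pass to left quotients.

From now on $c_{u,v}$ refers to $S$. Let $C_u(t)$ be the growth series of
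$u\bs S$. It is rational and converges for $|t|<1$. We use induction on the order
$d$ of the pole of $C_\eps$ at $t=1$. If there is no pole, then $S$ is finite.
Otherwise put
\[
\lambda(u)=\lim_{t\to1^-}(1-t)^dC_u(t).
\]
These limits exist and are non-negative, because $t^{|u|}C_u\leq C_\eps$
coefficientwise. They take finitely many values, $\lambda(\eps)>0$, and
$\lambda(u)=\sum_a\lambda(ua)$. Hence $T=\{u\mid\lambda(u)>0\}$ has a bounded
number of words of each length, and it is the set of prefixes of finitely many
infinite words.

Let $\xi$ be one of these infinite words, and let $u$ be a prefix of $\xi$ that
is a prefix of none of the others. For a letter $a$ we have
\[
\sum_{|w|=n}C_{uwa}(t)=\sum_{v\in\Delta^*}c_{u,av}(n)\,t^{|v|}.
\]
Therefore the sequence $n\mapsto\sum_{|w|=n}\lambda(uwa)$ satisfies the common
recurrence. Its value is $\lambda(u)$ if the letter of $\xi$ at position
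$|u|+n+1$ is $a$, and $0$ otherwise. A linear recurrent sequence with finitely
many values is ultimately periodic, so $\xi$ is ultimately periodic.

Since the syntactic monoid is torsion, the words $u\in T$ give only finitely many
quotients $u\bs S$. Every other word has a prefix $ua$ with $u\in T$ and
$\lambda(ua)=0$. There are finitely many such quotients $ua\bs S$, and each is
regular by induction. So $S$ has finitely many left quotients.
\end{proof}

Together with~\cite{JS} for case (a), this proves Theorem~\ref{classes}.\qed

\paragraph*{Proof of Lemma~\ref{key}}
Among all representations $(\alpha,\mu,\beta)$ of the family $(h_\theta)$, fix one
with the least dimension $r$. If $r=0$ there is nothing to prove. We show that
the algebra spanned by $\mu(\Theta^*)$ is finite-dimensional.

\begin{claim}\label{closure}
Tame families are closed under sums, under left and right quotients by a letter,
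under left and right multiplication by a fixed series, and under the shifts
$(g_\theta)\mapsto(g_{\theta'\theta\theta''})$.
\end{claim}

\begin{proof}
Only multiplication needs an argument. The coefficient $(fg_n)(ux^mv)$ is a
linear combination of the numbers $g_n(w)$, where $w$ runs over the suffixes of
$ux^mv$, with scalars independent of $n$. As $m$ varies, these suffixes lie in
finitely many sets $u'x^*v'$. So all columns of the new matrix lie in the sum of
finitely many finite-dimensional column spaces. Right multiplication is
symmetric.
\end{proof}

\begin{claim}\label{summand}
Let $U\subseteq\cR^{1\times r}$ be a left submodule such that $a\bs\rho\in U$ for
every letter $a$ and every proper $\rho\in U$. Then $U$ is generated by the first
$s$ rows of an invertible matrix, for some $s\leq r$.
\end{claim}

\begin{proof}
Let $U_0$ be the space of constant terms of the elements of $U$. Choose
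$\rho_1,\dots,\rho_s\in U$ whose constant terms form a basis of $U_0$. Complete
this basis by constant rows $\rho_{s+1},\dots,\rho_r$. The matrix with rows
$\rho_1,\dots,\rho_r$ is invertible.

Let $\sum_if_i\rho_i\in U$, so that $\rho=\sum_{i>s}f_i\rho_i\in U$. Suppose that
$\rho\neq0$, and take a shortest word $w$ with $\rho(w)\neq0$. Applying the
assumption letter by letter gives $w\bs\rho\in U$. Its constant term is
$\sum_{i>s}f_i(w)\rho_i$, which is not in $U_0$. Hence $\rho=0$.
\end{proof}

\begin{claim}\label{entries}
Every entry of $\mu(\theta)$, viewed as a family indexed by $\theta$, is tame.
\end{claim}

\begin{proof}
Let $U$ be the set of rows $\rho$ for which $(\rho\mu(\theta)\beta)_\theta$ is
tame. It contains $\alpha$. By Claim~\ref{closure}, it is a left submodule and is
closed under right multiplication by each $\mu(\theta)$. For proper $\rho$ we have
$a\bs(\rho\mu(\theta)\beta)=(a\bs\rho)\mu(\theta)\beta$, so Claim~\ref{summand}
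applies. Let $P$ be the invertible matrix that it provides.

In the representation $(\alpha P^{-1},P\mu P^{-1},P\beta)$, the first vector and
the first $s$ rows of every matrix vanish outside the first $s$ coordinates.
Restricting to these coordinates gives a representation of $(h_\theta)$ of
dimension $s$. So $s=r$ and $U=\cR^{1\times r}$. In particular, all entries of
$\mu(\theta)\beta$ are tame.

Now let $U'$ be the set of columns $\kappa$ for which all entries of
$\mu(\theta)\kappa$ are tame. It contains $\beta$, it is a right submodule, and it
is closed under left multiplication by each $\mu(\theta)$. It contains $\kappa/a$
whenever it contains a proper $\kappa$. The mirror image of the previous argument
shows that $U'=\cR^{r\times1}$.
\end{proof}

Let $\cA$ be the algebra spanned by $\mu(\Theta^*)$, and let $\cI$ be its ideal
of proper matrices. The codimension of $\cI$ is at most $r^2$. Two words are
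\emph{conjugate} if they have the forms $uv$ and $vu$.

Given $d\times d$ matrices $Y_a$, for $a\in\Sigma$, over a field containing $\Q$,
write $Y_w$ for their product along a word $w$. The map
$\phi(f)=\sum_wf(w)Y_wt^{|w|}$ is an algebra homomorphism. Applied entrywise, it
takes $r\times r$ matrices to $rd\times rd$ matrices, and
\begin{equation}\label{trace}
\tr\phi(P)=\sum_w(\tr P)(w)\,\tr(Y_w)\,t^{|w|}.
\end{equation}

\begin{claim}\label{cyclic}
For every $P\in\cA$ and every non-empty word $x$, the sum of $(\tr P)(w)$ over
the conjugates $w$ of $x$ is zero.
\end{claim}

\begin{proof}
By linearity we may take $P=\mu(\theta)$. Let $\chi$ be the characteristic
polynomial of the constant matrix $P(\eps)$. Then $\chi(P)$ is proper.

For a word $w$ and indices $i,j$, consider the sequence
$n\mapsto(P^n)_{ij}(w)$. It satisfies the linear recurrence given by $\chi^e$
whenever $e>|w|$, since $\chi(P)^eP^n$ contains no word shorter than $e$. The
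factors of the infinite word $xxx\cdots$ lie in finitely many sets $ux^*v$. By
Claim~\ref{entries}, the sequences belonging to these factors have a
finite-dimensional span. So one exponent $e$ serves for all of them. In
particular, $\chi(P)^e$ has coefficient zero at every factor of $xxx\cdots$.

Write $x=a_1\cdots a_d$. Let $Y_a$ be the $d\times d$ matrix with entries $1$ at
the positions $(i,i+1\bmod d)$ for which $a_i=a$, and $0$ elsewhere. Then $Y_w=0$
unless $w$ is a factor of $xxx\cdots$. Hence $\chi(\phi(P))^e=0$, and all
eigenvalues of $\phi(P)$ are roots of $\chi$. The series
$\tr\phi(P)\in\Q[[t]]$ is therefore algebraic over $\Q$, and so it is constant. By
(\ref{trace}), its coefficient at $t^d$ is a positive multiple of the sum in the
claim.
\end{proof}

\begin{claim}\label{nil}
Every $P\in\cI$ satisfies $P^r=0$.
\end{claim}

\begin{proof}
Fix $d$, and let the $Y_a$ be generic $d\times d$ matrices, whose entries are
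independent commuting variables. The trace of $Y_w$ depends only on the conjugacy
class of $w$. By (\ref{trace}) and Claim~\ref{cyclic}, $\tr\phi(P^j)=0$ for all
$j\geq1$. The characteristic is zero, so $\phi(P)$ is nilpotent.

By Amitsur's theorem~\cite{DF}, the algebra generated by generic $d\times d$
matrices is a domain and embeds in a division ring $D$. So $\phi(P)$ is a
nilpotent $r\times r$ matrix over the division ring $D((t))$, and hence
$\phi(P)^r=0$. The exponent $r$ does not depend on $d$. Each homogeneous
component of each entry of $P^r$ thus vanishes on matrices of all sizes. Such a
polynomial is zero.
\end{proof}

The Nagata--Higman theorem~\cite{DF} says that, in characteristic zero, an
algebra satisfying an identity $X^r=0$ is nilpotent. So $\cI^e=0$ for some $e$.
Since $\cI$ has finite codimension, there is an $n$ such that each $\mu(\theta)$
with $|\theta|=n$ is congruent modulo $\cI$ to a linear combination $P_\theta$ of
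images of shorter words. For $\theta_1,\dots,\theta_e\in\Theta^n$ we get
\[
(\mu(\theta_1)-P_{\theta_1})\cdots(\mu(\theta_e)-P_{\theta_e})=0 .
\]
So the image of every word of length $ne$ is a linear combination of images of
shorter words. Hence $\cA$ is finite-dimensional, and so is the span of the
series $\alpha\mu(\theta)\beta$. This proves Lemma~\ref{key}.\qed

\section{Conclusion and Open Problems}
\label{concl}

We have characterized the unambiguous context-free languages to which $L_\#$
reduces. For linear grammars and for one-counter automata, the reduction exists
for every non-regular language of ambiguity one, and it can fail at ambiguity
two.

The main open problem is to remove the case distinction from
Theorem~\ref{classes}. By Theorem~\ref{criterion}, this means proving that
\emph{every unambiguous context-free language with a torsion syntactic monoid is
regular}. We conjecture that this is true, but we have not proved it. The two
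searches in Corollary~\ref{cor} would then decide regularity for all unambiguous
grammars.

A counterexample would have to be unusual. It would have a rational growth
series. It would differ from each regular language on a set of exponential
growth. It would have infinitely many quotients, but only finitely many census
sequences on each regular set. Our method stops at the following point. In
Claim~\ref{linear} the quotients lie in a finitely generated module over the
rational series, which allows us to apply Lemma~\ref{key}. For a general grammar
they involve arbitrarily long products of non-rational series, and we cannot
control the linear relations among those products. Finite-turn pushdown automata
are a natural next case.

Our proofs also give no explicit bound on the lengths of the words in
(\ref{pattern}). The complexity of the regularity problems in
Corollary~\ref{cor} therefore remains to be determined.

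\end{document}
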